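\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fiw}{\mathfrak{i}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\hG}{\hat{G}}
\newcommand{\hfg}{\hat{\fg}}
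\newcommand{\hfl}{\hat{\fl}}
\newcommand{\hfm}{\hat{\fm}}
\newcommand{\hfu}{\hat{\fu}}
\newcommand{\hfv}{\hat{\fv}}
\newcommand{\hfb}{\hat{\fb}}
\newcommand{\bF}{\bar{F}}
\newcommand{\bo}{\bar{\fo}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ao}{\mathcal{A}_0}
\newcommand{\n}{\nabla}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title{The strata contained in a flat $G$-bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A stratum is a leading term of a formal flat $G$-bundle with respect to a Moy-Prasad filtration. Bremer and Sage proved that every formal flat $G$-bundle contains a fundamental stratum, and that its depth, the slope $s$, is the least possible. They raised the problem of describing all the strata that the bundle contains.

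We solve this problem in positive depth for every reductive group $G$. A stratum occurs exactly when it has a representative whose eigenvalues have the irregular type of the bundle as their polar part. We deduce that all nonfundamental strata of depth $r$ occur if and only if $r>\lceil s\rceil$. For $s\le r\le\lceil s\rceil$, occurrence is decided by a finite recursion, and it depends only on the leading term and the discrete invariants of the irregular type. For flat vector bundles, we describe by explicit inequalities all points of the building that support a fundamental stratum.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $0$, and let $F=k(\!(z)\!)$. After a choice of trivialization, a flat $G$-bundle on the formal punctured disk is an operator $\n=d+A\frac{dz}{z}$ with $A\in\fg(F)$. The leading term of $A$ depends on the trivialization, and it may be nilpotent for every choice. Following the theory of minimal $K$-types for $p$-adic groups, Bremer and Sage~\cite{BS} took leading terms with respect to all Moy-Prasad filtrations. Such a leading term is a \emph{stratum} $(x,r,\beta)$. It consists of a point $x$ of the Bruhat-Tits building, a depth $r\ge0$, and an element $\beta$ of degree $-r$ at $x$. It is \emph{fundamental} if $\beta$ is not nilpotent.

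Their main theorem~\cite[Theorem 2.14]{BS} says that every flat $G$-bundle contains a fundamental stratum. Its depth $s$, the slope, is the least depth of any stratum in the bundle, and for $s>0$ the strata of depth $s$ in the bundle are precisely the fundamental ones. Any two strata of equal depth in the bundle are associates~\cite[Theorem 2.15]{BS}. These results produce one stratum and give necessary conditions on the others. Bremer and Sage present the second as a first step toward understanding the whole set of strata in a flat $G$-bundle.

The other existence results known to us for arbitrary flat $G$-bundles concern regular leading terms. Frenkel and Zhu~\cite{FZ} showed that the ordinary leading term can be made regular nilpotent, and deduced that oper structures exist. Chen and Kamgarpour~\cite{CK} read off the slope from an oper structure. Hu, Huang, Sun and Zong~\cite{HHSZ} proved a parahoric version of the theorem of Frenkel and Zhu. Flat $G$-bundles that contain a regular stratum are studied in~\cite{BS2}.

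In this paper we give a necessary and sufficient condition, valid for every stratum of positive depth in every flat $G$-bundle. The results are stated in Theorems~\ref{main}, \ref{range}, \ref{levels} and~\ref{gln}. The first removes the derivation from the problem: a stratum occurs in $\n$ if and only if the corresponding coset contains an element whose eigenvalues have the irregular type of $\n$ as their polar part. In particular, the formal monodromy plays no role. This is not true element by element, since $d+A\frac{dz}{z}$ can be irregular when $A$ is nilpotent.

We then analyze this condition. The necessary conditions of~\cite{BS} are not sufficient in general, but they are sufficient in every depth $r>\lceil s\rceil$, and this bound is sharp for each flat $G$-bundle. In the remaining range $s\le r\le\lceil s\rceil$, we give a finite recursion and show that the answer is unchanged when the lower order terms of the irregular type vary with fixed discrete invariants. For $\GL_n$ we find the least depth attainable at each point of the building.

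Several ingredients come from earlier work. The partition of the loop algebra by polar parts of eigenvalues is a variant of the polar partition of Ng\^o and Yun~\cite{NY}. The reduction steps of Section~\ref{reduction} are graded forms of the splitting and shearing of Babbitt and Varadarajan~\cite{BV}. Their $p$-adic counterparts appear in the work of DeBacker~\cite{De} and Tsai~\cite{Ts1,Ts2}. The flatness used in Proposition~\ref{cone} is a version of a theorem of Bouthier, Kazhdan and Varshavsky~\cite{BKV} on Iwahori subalgebras of split groups; we give a short direct proof that covers twisted groups. Lemma~\ref{asymptotic} is a graded form of a result of Borho and Kraft~\cite{BK}; for asymptotic cones in graded Lie algebras, see also~\cite{CO}. Images of Moy-Prasad lattices under the Chevalley map were studied by Zhu~\cite{Zh}. Finally, part (2) of Theorem~\ref{gln} relies on a theorem of He~\cite{He}.

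\section{Preliminaries and main results}

\subsection{Flat $G$-bundles and strata}

We put $\fo=k[\![z]\!]$, $\tau=z\frac{d}{dz}$, $\hG=G(F)$ and $\hfg=\fg(F)$. Fix a maximal torus $T\subset G$, with roots $\Phi$ and Weyl group $W$, and a nondegenerate invariant symmetric form on $\fg$. If a flat $G$-bundle $(\sG,\n)$ is written as $d+A\frac{dz}{z}$ in some trivialization, we call $A\in\hfg$ a \emph{matrix} of $\n$. The matrices of $\n$ form one orbit under the gauge action
\[
g\cdot A=\Ad(g)A-\tau(g)g^{-1}.
\]

Every stratum is conjugate to one based in the apartment $\Ao=X_*(T)\otimes\R$, so we consider only these. A point $x\in\Ao$ gives degree $m+\alpha(x)$ to $\fg_\alpha z^m$ and degree $m$ to $\ft z^m$. We write $\hfg_x(j)$ for the part of degree $j$, and $\hfg_{x,j}$ and $\hfg_{x,j+}$ for the lattices of degree $\ge j$ and $>j$. Using the invariant form, we regard a stratum as a triple $(x,r,\beta)$ with $\beta\in\hfg_x(-r)$. It is fundamental if and only if $\beta$ is not nilpotent~\cite[Proposition 3.7]{BS}.

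\begin{defn}
A stratum $(x,r,\beta)$ with $r>0$ \emph{occurs} in $(\sG,\n)$ if $\n$ has a matrix in $\beta+\hfg_{x,-r+}$.
\end{defn}

By~\cite[Proposition 4.3]{BS}, this says that $(\sG,\n)$ contains the stratum with respect to some trivialization. From now on, all strata have positive depth, and $x$ and $r$ are rational. Rationality costs nothing, because the lattices $\hfg_{x,0}$, $\hfg_{x,-r}$ and $\hfg_{x,-r+}$ are constant on the facets of a locally finite rational hyperplane arrangement in the space of pairs $(x,r)$.

\subsection{Irregular classes and polar classes}

Let $\bF=\bigcup_m k(\!(z^{1/m})\!)$, with ring of integers $\bo$. Fix an embedding $\e:\Q/\Z\to k^\times$, and let $\sigma$ be the automorphism of $\bF$ with $\sigma z^j=\e(j)z^j$. Its fixed field is $F$. For a vector $X$ with entries in $\bF$, let $\val X$ be its least exponent and let $\deg X=\max(0,-\val X)$ be its pole order.

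Let $L$ be a connected reductive group over $k$. An \emph{irregular type} in $\fl$ is a finite sum $Q=\sum_{j\in\Q_{<0}}Q_jz^j$ whose coefficients lie in a common Cartan subalgebra. Its $L$-conjugacy class is denoted by $[Q]$. If $X\in\fl(\bF)$ and $\ft'\subset\fl$ is a Cartan subalgebra, the semisimple part of $X$ is conjugate to an element of $\ft'(\bF)$, unique up to the Weyl group. The terms of negative exponent form an irregular type, whose class is the \emph{polar class} of $X$.

Every matrix $A\in\hfg$ is gauge equivalent over $\bF$ to some $Q+R$, where $Q$ is an irregular type and $R\in\fg$ commutes with $Q$; see~\cite[Theorem 9.5]{BV} and~\cite{FH}. The class $[Q]$ is an invariant of $(\sG,\n)$, its \emph{irregular class}. The slope is $s=\deg Q$~\cite[Proposition 2.20]{BS}. If the coefficients of $Q$ lie in $\ft$, there is $w\in W$ with $\sigma Q=wQ$. We call
\[
\bigl(w,(\deg\alpha(Q))_{\alpha\in\Phi}\bigr)
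\]
a \emph{level datum} of $Q$. It is the analogue of a root valuation datum~\cite{GKM}.

\begin{defn}
A stratum $(x,r,\beta)$ is \emph{compatible} with $(\sG,\n)$ if $r\ge s$ and the semisimple part of $\beta$ is conjugate over $\bF$ to $Q_{-r}z^{-r}$.
\end{defn}

For $r>s$, compatible means nonfundamental. For $r=s$, it prescribes the values of the invariant polynomials on $\beta$.

\subsection{Main theorems}

Let $(\sG,\n)$ be a flat $G$-bundle of slope $s$ and irregular class $[Q]$, where $Q$ has coefficients in $\ft$ and $\sigma Q=wQ$. The first theorem applies to the entire polar part of a matrix.

\begin{thm}\label{main}
Let $x\in\Ao$, and let $C$ be a coset of $\hfg_{x,0}$ in $\hfg$. Then $\n$ has a matrix in $C$ if and only if $C$ contains an element of polar class $[Q]$. In particular, a stratum $(x,r,\beta)$ occurs in $(\sG,\n)$ if and only if $\beta+\hfg_{x,-r+}$ contains an element of polar class $[Q]$.
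\end{thm}

For $s>0$, let $\Phi'$ be the set of roots vanishing on $Q_{-s}$. The element $w$ permutes the irreducible components of $\Phi'$. For $\alpha\in\Phi'$, let $m_\alpha$ be the length of the orbit of the component containing $\alpha$.

\begin{thm}\label{range}
Every stratum that occurs in $(\sG,\n)$ is compatible with it. Conversely, the following statements hold.
\begin{enumerate}
\item All nonfundamental strata of depth $r$ occur if and only if $r>\lceil s\rceil$.
\item Suppose that $s>0$. All compatible strata of depth $s$ occur if
\begin{equation}\label{gap}
\lceil m_\alpha\deg\alpha(Q)\rceil<m_\alpha s\qquad\text{for all }\alpha\in\Phi'.
\end{equation}
This condition is also necessary when $s\in\Z$, and when every simple factor of $\fg$ has type $A$, $B$ or $C$.
\end{enumerate}
\end{thm}

\begin{thm}\label{levels}
Whether a given stratum occurs in $(\sG,\n)$ is decided by finitely many applications of Propositions~\ref{ssstep} and~\ref{nilstep}. Moreover, let $(\sG',\n')$ have irregular class $[Q']$, where $Q$ and $Q'$ have coefficients in $\ft$ and share a level datum. Then the same strata of depth $r$ occur in both bundles for every $r>\deg(Q-Q')$.
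\end{thm}

Now let $G=\GL_n$. The \emph{slopes} $s_1\ge\dots\ge s_n\ge0$ of a flat vector bundle are the degrees of the diagonal entries of $Q$. To $x\in\Q^n$ and $r>0$ we attach numbers $\rho_1\ge\dots\ge\rho_n\ge0$ as follows. List the numbers $x_i+m$, $m\in\Z$, with multiplicity, as a nondecreasing sequence $(\xi_p)_{p\in\Z}$, so that $\xi_{p+n}=\xi_p+1$. Put
\[
\phi(p)=\max\{q\mid \xi_q\le\xi_p+r\}.
\]
Choose a cycle of the induced map of $\Z/n\Z$. If its length is $n_1$, then $\phi^{n_1}(p)=p+d_1n$ on this cycle for some $d_1\ge0$. Record $d_1/n_1$ with multiplicity $n_1$, delete the corresponding $n_1$ coordinates of $x$, and repeat. The recorded numbers, in decreasing order, are the $\rho_i$.

\begin{thm}\label{gln}
Consider a flat vector bundle with slopes $s_1\ge\dots\ge s_n$.
\begin{enumerate}
\item Some stratum of depth $r$ based at $x$ occurs in it if and only if
\[
s_1+\dots+s_i\le\rho_1+\dots+\rho_i\qquad\text{for }1\le i\le n.
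\]
For $r=s_1>0$, these inequalities describe the points $x$ at which a fundamental stratum occurs.
\item Whether a given nonfundamental stratum occurs in it depends only on $s_1,\dots,s_n$.
\end{enumerate}
\end{thm}

The first three theorems are proved in Section~\ref{proofs}, and the last in the appendix.

\begin{rmk}
For general $G$ and $s\le r\le\lceil s\rceil$, we obtain a criterion and a finite recursion, but no closed formula. Example~\ref{nonmonotone} shows that the answer there is monotone neither in the slope nor in the closure order on strata. We do not claim that \eqref{gap} is necessary outside the stated cases. Strata of depth zero are not considered here. They appear only in regular singular bundles and do see the monodromy; for these, see Boalch~\cite{Bo}.
\end{rmk}

\section{Moy-Prasad cosets and polar classes}

This section concerns only the adjoint action.

\subsection{Twisted loop algebras}\label{twisted}

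Let $L$ be a connected reductive group with an automorphism $\theta$ of finite order. For $j\in\Q$, let $\fl_j$ be the $\e(j)$-eigenspace of $\theta$ in $\fl$, and let $L_0$ be the connected subgroup with Lie algebra $\fl_0$. For a $\theta$-stable subspace $\fv\subset\fl$, put
\[
\hfv^\theta=\{X\in\fv(\bF)\mid\sigma X=\theta X\}
=\Bigl\{\sum_j X_jz^j\Bigm| X_j\in\fv\cap\fl_j\Bigr\}.
\]
Subscripts such as $\ge0$ restrict the exponents. We define $\hat L^\theta\subset L(\bF)$ in the same way. It is the group of $F$-points of a form of $L$. An irregular type $Q$ in $\fl$ is \emph{$\theta$-rational} if $\sigma Q$ is $L$-conjugate to $\theta Q$.

For a rational cocharacter $y$ we have elements $z^y$ and $\e(y)$ with $\sigma(z^y)=\e(y)z^y$. If $x\in\Ao$ and $\theta=\Ad(\e(x))$, then $\Ad(z^x)$ maps $\hfg$ onto $\hfg^\theta$ and $\hfg_x(j)$ onto $\fg_jz^j$. It thus carries the coset of a stratum $(x,r,\beta)$ to $bz^{-r}+\hfg^\theta_{>-r}$ for some $b\in\fg_{-r}$. Every $b\in\fg_{-r}$, for every inner $\theta$ of finite order, arises in this way up to conjugacy.

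We use the following facts on gradings; see~\cite{Vi} and~\cite[Lemma 8.1]{Ka}.
\begin{itemize}
\item The space $\fl_j$ contains the semisimple and nilpotent parts of its elements, and it meets each $L$-orbit in finitely many $L_0$-orbits.
\item A nilpotent $e\in\fl_j$ lies in an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\fl_0$ and $f\in\fl_{-j}$. We allow the zero triple.
\item If $S$ is a maximal torus of $L_0$, then $Z_L(S)$ is a maximal torus of $L$.
\end{itemize}
We also use tame descent for buildings~\cite{KP}. It identifies the building of $\hat L^\theta$ with the Galois fixed points in the building of $L$ over a splitting field. The lattice $\hfl^\theta_{\ge0}$ is a parahoric subalgebra, $S$ is a maximal split torus, and the parahoric subalgebras at the rational points of its apartment are
\begin{equation}\label{ky}
\fk_y=\{X\in\hfl^\theta\mid\Ad(z^y)X\in\fl(\bo)\},\qquad y\in X_*(S)\otimes\Q.
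\end{equation}

\begin{lem}\label{bounded}
An element $X\in\hfl^\theta$ of polar class $0$ is $\hat L^\theta$-conjugate to an element of $\hfl^\theta_{\ge0}$.
\end{lem}

\begin{proof}
Over a large finite extension $E/F$, we may conjugate $X$ into a constant Borel subalgebra, with integral component in the Cartan subalgebra. Conjugating further by the torus makes $X$ integral. Hence the set of points in the building over $E$ whose parahoric subalgebra contains $X$ is nonempty. In each apartment it is defined by affine inequalities, so it is closed and convex. It is Galois stable, so it has a fixed point. Thus $X$ lies in a parahoric subalgebra of $\hfl^\theta$. Its image in the reductive quotient lies in a Borel subalgebra, so $X$ lies in an Iwahori subalgebra. All Iwahori subalgebras are conjugate.
\end{proof}

\subsection{Reduction of strata}\label{reduction}

For $r\in\Q_{>0}$ and $b\in\fl_{-r}$, let $\cP_L(\theta,r,b)$ be the set of irregular types $Q$ in $\fl$ such that $[Q]$ is the polar class of an element of $bz^{-r}+\hfl^\theta_{>-r}$. This set depends only on the $L_0$-orbit of $b$.

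\begin{lem}\label{slice}
Let $\fv$ be a $\theta$-stable subspace with $\fl=[b,\fl]+\fv$. Then every element of $bz^{-r}+\hfl^\theta_{>-r}$ is conjugate to an element of $bz^{-r}+\hfv^\theta_{>-r}$.
\end{lem}

\begin{proof}
Let $j>-r$ be the first exponent whose coefficient is not in $\fv$. Write this coefficient as $[b,y]+v$ with $y\in\fl_{j+r}$ and $v\in\fv\cap\fl_j$. Conjugation by $\exp(yz^{j+r})$ replaces it by $v$ and preserves the earlier coefficients. The product of the successive conjugations converges.
\end{proof}

\begin{prop}\label{ssstep}
Let $b=a+e$ be the Jordan decomposition, with $a$ semisimple, and let $L'=Z_L(a)$. Then $\cP_L(\theta,r,b)$ consists of the $L$-conjugates of the types $az^{-r}+Q_1$ with $Q_1\in\cP_{L'}(\theta,r,e)$. All such $Q_1$ have degree less than $r$.
\end{prop}

\begin{proof}
The group $L'$ is connected and $\theta$-stable, and $a$ is central in $\fl'$. The first statement follows from Lemma~\ref{slice} with $\fv=\fl'$. If $X$ has leading term $ez^{-r}$, then $z^rX$ is integral with nilpotent constant term. Its eigenvalues therefore have positive valuation, which gives the second statement.
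\end{proof}

Now let $e\in\fl_{-r}$ be nilpotent, with a triple $(e,h,f)$ as above. We view $h$ as a cocharacter of $L_0$, and we let $\fv$ be the centralizer of $f$ in $\fl$. Recall that the Slodowy slice $e+\fv$ meets the orbit of $e$ only in $e$, and that $\fl=[b,\fl]+\fv$ for all $b\in e+\fv$~\cite[Section 7.4]{Sl}. The operators $c^2\Ad(h(c))^{-1}$, $c\in k^\times$, contract the slice to $e$.

For $t\in\Q$, put $\theta_t=\Ad(\e((r-t)h/2))\circ\theta$. Let $V_t$ and $H_t$ be the space $\fl_{-t}$ and the group $L_0$ formed with respect to $\theta_t$. Then $e\in V_t$. Set
\[
\Omega_t=H_t\bigl(e+(\fv\cap V_t)\bigr)\subset V_t.
\]
This set is open by transversality, and the contraction shows that it is stable under $k^\times$. These two properties and the contraction give, for $b\in V_t$,
\begin{equation}\label{omega}
b\in\Omega_t\iff e\in\overline{k^\times H_tb}.
\end{equation}

The space $\hfv^\theta$ has a topological basis of monomials $vz^j$ with $[h,v]=-mv$ and $m\ge0$. We call
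\[
\frac{rm/2-j}{1+m/2}
\]
the \emph{break} of such a monomial. The breaks form a discrete subset of $\R$.

\begin{prop}\label{nilstep}
For rational $t$ with $0<t<r$, we have
\[
\cP_L(\theta,r,e)\supset\bigcup_{b\in\Omega_t}\cP_L(\theta_t,t,b).
\]
Equality holds if $t$ is the largest break in $(0,r)$. If there is no break in $(0,r)$, then $\cP_L(\theta,r,e)=\{0\}$.
\end{prop}

\begin{proof}
Let $0\le t\le r$. The map $\Ad(z^{(r-t)h/2})$ carries $\hfv^\theta$ onto $\hfv^{\theta_t}$. It sends $ez^{-r}$ to $ez^{-t}$ and $vz^j$ to $vz^{j'}$, where $j'=j-(r-t)m/2$. If $c$ is the break of $vz^j$, then $j'+t=(1+m/2)(t-c)$. Thus $j>-r$ means $c<r$, and $j'\ge-t$ means $c\le t$. For $t<r$, it follows that
\[
\Ad(z^{(r-t)h/2})\bigl(ez^{-r}+\hfv^\theta_{>-r}\bigr)\supset ez^{-t}+\hfv^{\theta_t}_{\ge-t},
\]
with equality if there is no break in $(t,r)$. For $t>0$, apply Lemma~\ref{slice} to $e$ on the left and to each $b\in e+(\fv\cap V_t)$ on the right. For $t=0$, the right side lies in $\fl(\bo)$.
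\end{proof}

Let $t$ be the largest break in $(0,r)$, and let $a+e'$ be the Jordan decomposition of an element of $e+(\fv\cap V_t)$. We call $(Z_L(a),\theta_t,t,e')$ a \emph{successor} of $(L,\theta,r,e)$. If $a$ is central and $e'=e$, we keep the same triple.

There is no infinite chain of successors. Indeed, if $a$ is not central, then $\dim L$ drops. If $a$ is central, then $e'$ lies in the slice. In this case, either $e'$ has a larger orbit than $e$, or $e'=e$ and the number of breaks between $0$ and the depth drops. We may therefore argue by induction along successors.

\subsection{Integral depth}

\begin{prop}\label{cone}
Let $n$ be a positive integer, and let $\Omega\subset\fl_0$ be an open $k^\times$-stable subset containing a nilpotent element. Then every $\theta$-rational irregular type $Q$ with $\deg Q\le n$ lies in $\cP_L(\theta,n,b)$ for some $b\in\Omega$.
\end{prop}

\begin{proof}
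Choose free homogeneous generators $p_i$ of $k[\fl]^L$, of degrees $d_i$, with $p_i\circ\theta=\e(c_i)p_i$ and $0\le c_i<1$. Then $\sum d_i$ is the dimension $d$ of a Borel subalgebra. Put $\fk=\hfl^\theta_{\ge0}$, and let $K$ be the corresponding parahoric subgroup. We have $p_i(X)\in z^{c_i}\fo$ for $X\in\fk$, and also for $X=z^nQ$. For a positive integer $N$, the $p_i$ define a map
\[
\chi:\fk\longrightarrow\bigoplus_i z^{c_i}\fo/z^{c_i+Nd_i}\fo\cong k^{Nd},
\]
which factors through a finite-dimensional quotient of $\fk$.

We claim that $\chi^{-1}(0)$ has codimension at least $Nd$. If $\chi(X)=0$, then $z^{-N}X$ has polar class $0$. By Lemma~\ref{bounded} and the Bruhat decomposition, $X$ is $K$-conjugate to an element of $\Lambda_y=\fk\cap z^N\fk_y$ for some $y$ as in \eqref{ky}. Using a generic rational cocharacter of $S$ near $y$, choose a $\theta$-stable Borel subalgebra $\fb$ containing the centralizer of $S$ on which $y$ has weights $\le0$. Then $\fk_y\cap\hfb^\theta\subset\fk$, while on the opposite nilradical $\fk$ is contained in $\fk_y$. Hence
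\[
\ell:=\dim\fk/(\fk\cap\fk_y)=\dim(\fk\cap\hfb^\theta)/(\fk_y\cap\hfb^\theta).
\]
Since $\hfb^\theta$ has dimension $d$ over $F$,
\[
\dim\fk/\Lambda_y\ge\dim(\fk\cap\hfb^\theta)/z^N(\fk_y\cap\hfb^\theta)=\ell+Nd.
\]
The lattice $\Lambda_y$ is normalized by $\fk\cap\fk_y$, so its stabilizer in $K$ has codimension at most $\ell$. Thus $\Ad(K)\Lambda_y$ has codimension at least $Nd$. The argument is valid over every algebraically closed extension of $k$, so it applies to a geometric generic point of each component of $\chi^{-1}(0)$. Each component therefore lies in the closure of a single $\Ad(K)\Lambda_y$. This proves the claim.

The $Nd$ coordinates of $\chi$ are homogeneous of positive degree, and by the claim they form a regular sequence. Hence $\chi$ is flat, and so open. The set $\chi(\Omega+\hfl^\theta_{>0})$ is open, contains $0$, and is stable under an action of $k^\times$ with positive weights. It is therefore all of $k^{Nd}$. We obtain $X\in\Omega+\hfl^\theta_{>0}$ with $p_i(X)\equiv p_i(z^nQ)$ modulo $z^N\bo$ for all $i$.

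Let $\ft'$ be a Cartan subalgebra containing the coefficients of $Q$, with Weyl group $W'$, and take $N=n|W'|$. Let $Y\in\ft'(\bo)$ be conjugate to the semisimple part of $X$. Choose a linear form $\xi$ on $\ft'$ that does not vanish on the leading coefficient of any nonzero $z^nQ-uY$, $u\in W'$. The coefficients of the polynomial $\prod_u(\lambda-\xi(uY))$ in $\lambda$ are polynomials in the $p_i(Y)$. Hence
\[
\prod_{u\in W'}\xi(z^nQ-uY)\equiv\prod_{u\in W'}\xi(z^nQ-uz^nQ)=0\pmod{z^N\bo}.
\]
So $\val(z^nQ-uY)\ge n$ for some $u$, and $z^{-n}X$ has polar class $[Q]$.
\end{proof}

\begin{cor}\label{stable}
If $e\in\fl_{-r}$ is nilpotent and $Q$ is $\theta$-rational with $\lceil\deg Q\rceil<r$, then $Q\in\cP_L(\theta,r,e)$.
\end{cor}

\begin{proof}
If $Q=0$, use the element $ez^{-r}$. Otherwise put $n=\lceil\deg Q\rceil$. Since $\theta_n$ differs from $\theta$ by an inner automorphism, $Q$ is $\theta_n$-rational. Apply Proposition~\ref{cone} to $\theta_n$ and $\Omega_n$, and then Proposition~\ref{nilstep} with $t=n$.
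\end{proof}

\subsection{Variation of the irregular type}

\begin{lem}\label{asymptotic}
Let $a,a'\in\fl_j$ be semisimple elements with the same centralizer $\fl'\ne\fl$, and let $e'\in\fl'\cap\fl_j$ be nilpotent. Then $\overline{k^\times L_0(a+e')}$ and $\overline{k^\times L_0(a'+e')}$ contain the same nilpotent elements.
\end{lem}

\begin{proof}
Let $\fa$ be the intersection of $\fl_j$ with the center of $\fl'$, and let $\fa^\circ\subset\fa$ be the open set of elements with centralizer $\fl'$. The orbits $L_0(c+e')$, $c\in\fa^\circ$, have a common dimension $d$. Let $Z$ be the closure in $\fa\times\fl_j$ of
\[
Z^\circ=\{(c,v)\mid c\in\fa^\circ,\ v\in L_0(c+e')\}.
\]
It is irreducible of dimension $\dim\fa+d$. Write $Z_c$ for its fiber over $c\in\fa$. We will show that $Z_0$ is the set of nilpotent elements in $\overline{k^\times L_0(c+e')}$ for every $c\in\fa^\circ$. Note that $k^\times L_0(c+e')=L_0(k^\times c+e')$, because a triple in $\fl'$ through $e'$ allows us to rescale $e'$.

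All orbits in $Z$ have dimension at most $d$. If $v\in Z_c$, then $v$ and $c$ have the same image in $\fl/\!/L$. Thus $Z_0$ consists of nilpotent elements, so it is a finite union of orbits and $\dim Z_0\le d$. Since $\fa\to\fl/\!/L$ is finite, so is $Z\to\fl_j$. The image of the latter map is closed and contains $k^\times L_0(c+e')$, and its nilpotent elements come from $Z_0$. This gives one inclusion.

Next, $Z_c=\overline{L_0(c+e')}$ for $c\in\fa^\circ$. To see this, let $L'=Z_L(a)$, and let $\fl^\circ$ be the set of $v\in\fl'$ for which $\ad v$ is invertible on $\fl/\fl'$. The natural map
\[
L\times^{L'}\fl^\circ\longrightarrow(\fl^\circ/\!/L')\times_{\fl/\!/L}\fl
\]
is bijective by the Jordan decomposition, and both sides are \'etale over $\fl$. It is therefore an isomorphism. Pulling back to $\fa^\circ$ identifies $\fa^\circ\times_{\fl/\!/L}\fl$ with $\fa^\circ\times(L\times^{L'}\mathcal N')$, where $\mathcal N'$ is the nilpotent cone of $\fl'$. Here $Z^\circ$ becomes the product of $\fa^\circ$ with a single $L_0$-orbit, so its closure can be taken fiberwise.

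Finally, let $c\in\fa^\circ$. The preimage of the line $kc$ is cut out of $Z$ by $\dim\fa-1$ equations, so its components have dimension at least $d+1$. None of them lies in $Z_0$. Hence $Z_0$ is contained in the closure of $\bigcup_{\lambda\ne0}Z_{\lambda c}$, which is the other inclusion.
\end{proof}

We call irregular types $Q$ and $Q'$ \emph{similar} for $(L,\theta)$ if their coefficients lie in a common Cartan subalgebra, $\deg\alpha(Q)=\deg\alpha(Q')$ for all its roots $\alpha$, and some $\eta\in\theta\circ\Ad(L)$ satisfies both $\eta Q=\sigma Q$ and $\eta Q'=\sigma Q'$.

\begin{prop}\label{similar}
Let $e\in\fl_{-r}$ be nilpotent, and let $Q$ and $Q'$ be similar types of degree less than $r$. If $Q\in\cP_L(\theta,r,e)$, then $Q'\in\cP_L(\theta,r,e)$.
\end{prop}

\begin{proof}
We use induction along successors. The central components of $Q$ and $Q'$ lie in $\hfl^\theta_{>-r}$, so translation by them preserves $\cP_L(\theta,r,e)$. We may thus assume that they vanish. Then $\deg Q=\deg Q'$, and we may assume that this degree is positive.

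By Propositions~\ref{nilstep} and~\ref{ssstep}, after conjugating $Q$ and $Q'$ simultaneously, there is a successor $(L',\theta_t,t,e')$, coming from $a+e'\in\Omega_t$, such that
\[
Q=az^{-t}+Q_1,\qquad Q_1\in\cP_{L'}(\theta_t,t,e').
\]
Write $Q'=a'z^{-t}+Q_1'$ with $\deg Q_1'<t$. A root $\alpha$ vanishes on $a$ if and only if $\deg\alpha(Q)<t$, and likewise for $a'$. So $a'$ also has centralizer $L'$.

Write $\eta=\theta_t\circ\Ad(l)$. Since $\eta a=\e(-t)a=\theta_ta$, we have $l\in L'$. Consequently $a'\in V_t$, and $Q_1$ and $Q_1'$ are similar for $(L',\theta_t)$. By induction $Q_1'\in\cP_{L'}(\theta_t,t,e')$, so $Q'\in\cP_L(\theta_t,t,a'+e')$. By Proposition~\ref{nilstep}, it remains to show that $a'+e'\in\Omega_t$. If $L'=L$, then $a=a'=0$. Otherwise this follows from \eqref{omega} and Lemma~\ref{asymptotic}.
\end{proof}

\section{Formal flat $G$-bundles and their strata}

\subsection{Comparison of the gauge and adjoint actions}\label{comparison}

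Fix a $\Q$-linear complement $k'$ to $\Q$ in $k$, and let $A$ be a matrix of $\n$. We begin with a standard refinement of the normal form.

\begin{lem}\label{normal}
There exist $g_0\in G(\bF)$ and $\theta\in G$ of finite order such that $\sigma g_0=\theta g_0$ and $g_0\cdot A=Q+R$, where $R\in\fg$ commutes with $Q$ and has its eigenvalues in $k'$ in every representation of $G$.
\end{lem}

\begin{proof}
Start with any normal form $g_0\cdot A=Q+R$. We may assume that $\ft$ contains the coefficients of $Q$ and the semisimple part of $R$. Write this semisimple part as $y+y'$ with $y\in X_*(T)\otimes\Q$ and $y'\in X_*(T)\otimes k'$. A root vanishing on $y+y'$ vanishes on $y$, so gauge change by $z^y$ replaces $R$ by $R-y$. This gives the condition on eigenvalues.

The element $\theta=\sigma(g_0)g_0^{-1}$ transforms $Q+R$ into $\sigma Q+R$. In a faithful representation, this reads $\tau\theta=\theta(Q+R)-(\sigma Q+R)\theta$. On joint generalized eigenspaces, the equation has the form $\tau u=(q+\rho+\nu)u$. Here $q$ is a scalar with only negative exponents, $\rho\in k'$, and $\nu$ is a constant nilpotent operator. A nonzero solution over $\bF$ requires $q=\rho=0$ and is then constant. Hence $\theta\in G$. Since $\sigma^mg_0=\theta^mg_0$, it has finite order.
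\end{proof}

We fix these data and also write $\theta$ for $\Ad(\theta)$. Let $M$ be the centralizer in $G$ of the coefficients of $Q$. Since $\sigma Q=\theta Q$ and $\theta R=R$, this Levi subgroup is $\theta$-stable and $R\in\fm_0$. Let $\pi:\fg\to\fm$ be the orthogonal projection, and put
\[
\Gamma=\{g\in G(\bF)\mid\sigma g=\theta g\}=g_0\hG=\hG^\theta g_0,
\]
where $\theta g$ is the product in $G(\bF)$. For $g\in\Gamma$, both $\Ad(g)$ and the gauge action of $g$ map $\hfg$ onto $\hfg^\theta$.

\begin{lem}\label{split}
Let $B\in Q+\hfg^\theta_{\ge0}$ have constant term $B_0$. For both the adjoint action and the gauge action, $B$ is $\hG^\theta$-equivalent to an element of $Q+\pi(B_0)+\hfm^\theta_{>0}$. In particular, $B$ has polar class $[Q]$.
\end{lem}

\begin{proof}
The operator $\ad Q$ is invertible on $\fm^\perp(\bF)$, and its inverse raises valuations by at least some $\delta>0$. Suppose that the $\fm^\perp$-component $B'$ of $B$ has valuation at least $j\ge0$, and put $Y=(\ad Q)^{-1}B'\in\hfg^\theta_{\ge j+\delta}$. For either action, $\exp Y$ sends $B$ into $B-B'+\hfg^\theta_{\ge j+\delta}$. Iterate.
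\end{proof}

\begin{lem}\label{higgs}
If $X\in\hfg$ has polar class $[Q]$, then $\Ad(g)X\in Q+\hfm^\theta_{\ge0}$ for some $g\in\Gamma$.
\end{lem}

\begin{proof}
Consider the set of $g\in G(\bF)$ such that $\Ad(g)X-Q$ lies in $\fm(\bF)$ and has polar class $0$. Let $\ft'$ be a Cartan subalgebra of $\fm$. The centralizer of any element of $Q+\ft'(\bo)$ lies in $M$, and the stabilizer of $Q$ in the Weyl group is the Weyl group of $M$. It follows that this set is nonempty and is a single orbit of $M(\bF)$. It is stable under $g\mapsto\theta^{-1}\sigma(g)$, so it is a torsor over $F$ under a form of $M$. Torsors under connected linear groups over $F$ are trivial~\cite[Theorem 1.9]{St}, so the set meets $\Gamma$. Now apply Lemma~\ref{bounded} to $M$.
\end{proof}

\begin{lem}\label{meet}
Let $C$ be a coset of $\hfg_{x,0}$ and let $g\in\Gamma$. Then $g\cdot C$ meets $Q+\hfg^\theta_{\ge0}$ if and only if $\Ad(g)C$ does.
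\end{lem}

\begin{proof}
It suffices to show that
\begin{equation}\label{cartan}
\tau(g)g^{-1}\in\hfg^\theta_{\ge0}+\Ad(g)\hfg_{x,0}.
\end{equation}
Write $\theta=c\,\e(y)c^{-1}$ with $c\in G$ and $y\in\Ao$ rational, and put $u=cz^y\in\Gamma$. Then $\Ad(u)\hfg_{y,0}=\hfg^\theta_{\ge0}$ and $\tau(u)u^{-1}\in\fg_0$. By the Bruhat decomposition, $g=upnp'$ with $n\in N_G(T)(F)$ and with $p$ and $p'$ in the parahoric subgroups at $y$ and $x$. The Leibniz rule gives
\begin{align*}
\tau(g)g^{-1}={}&\tau(u)u^{-1}+\Ad(u)\bigl(\tau(p)p^{-1}\bigr)+\Ad(up)\bigl(\tau(n)n^{-1}\bigr)\\
&+\Ad(upn)\bigl(\tau(p')p'^{-1}\bigr).
\end{align*}
We have $\tau(n)n^{-1}\in\ft(\fo)$. Also $\tau(p)p^{-1}\in\hfg_{y,0}$ and $\tau(p')p'^{-1}\in\hfg_{x,0}$, by~\cite[Lemma 4.7]{BS}. So the first three terms lie in $\hfg^\theta_{\ge0}$, and the last lies in $\Ad(g)\hfg_{x,0}$.
\end{proof}

\subsection{Proofs of the main theorems}\label{proofs}

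\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\n$ has a matrix in $C$. Then $g\cdot C$ contains $Q+R$ for some $g\in\Gamma$. By Lemmas~\ref{meet} and~\ref{split}, $C$ contains an element of polar class $[Q]$.

Conversely, suppose that $C$ contains such an element. By Lemmas~\ref{higgs} and~\ref{meet}, there is $g\in\Gamma$ such that $g\cdot C$ contains some $B\in Q+\hfg^\theta_{\ge0}$. The set $g\cdot C$ is a coset of the parahoric subalgebra $\fk=\Ad(g)\hfg_{x,0}$. We will multiply $g$ on the left by elements of $\hG^\theta$, changing $\fk$ accordingly, until $g\cdot C$ contains $Q+R$.

Choose a Borel subalgebra of $\fm_0$ containing $R$, and a maximal torus $S\subset M_0$ whose Lie algebra $\fs$ it contains. Let $\mu$ be a cocharacter of $S$, dominant for this Borel subalgebra, with $Z_G(\mu)=Z_G(S)$. Let $U\subset G$ be the unipotent group whose Lie algebra $\fu$ is the sum of the positive weight spaces of $\mu$. Then $R\in R'+\fu$ for some $R'\in\fs$, and $R'$ has the same eigenvalues as $R$. Put $\lambda=\sqrt2\,\mu\in\fs$. This element is regular semisimple in $\fm_0$.

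\emph{Step 1: we may assume that $Q+\lambda\in g\cdot C$.} Since two points of the building lie in an apartment, the constant terms of the elements of $\fk\cap\hfg^\theta_{\ge0}$ form a parabolic subalgebra $\fp\subset\fg_0$. The orthogonal complement of $\pi(\fp)$ in $\fm_0$ is the intersection of $\fm_0$ with the nilradical of $\fp$. This is a subalgebra of nilpotent elements, so it lies in the nilradical of a Borel subalgebra of $\fm_0$. Hence $\pi(\fp)$ contains a Cartan subalgebra $\fs'$ of $\fm_0$, and by changing $B$ we can add any element of $\fs'$ to $\pi(B_0)$.

The map $\fs'\to\fm_0/\!/M_0$ induced by $v\mapsto\pi(B_0)+v$ is finite and surjective, because the top degree parts of its coordinates are the basic invariants on $\fs'$. So we can arrange that $\pi(B_0)$ is $M_0$-conjugate to $\lambda$. By Lemma~\ref{split}, we may then assume that $B\in Q+\lambda+\hfm^\theta_{>0}$. For $j>0$ and $y\in\fm_j$, gauge change by $\exp(yz^j)$ subtracts $(j+\ad\lambda)y$ from the coefficient of $z^j$ and preserves the earlier ones. The eigenvalues of $\ad\lambda$ lie in $\sqrt2\,\Z$, so $j+\ad\lambda$ is invertible. Thus all terms of positive exponent can be removed.

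\emph{Step 2: we may assume that $g\cdot C\supset Q+R'+v+\hfu^\theta_{\ge0}$ for some $v\in\hfu^\theta$.} By the Iwasawa decomposition, an element of $\hat U^\theta$ moves the point defining $\fk$ into the building of the Levi subgroup centralizing $S$. That point then lies in the apartment of a split torus containing $S$, so $\fk\supset\fs$. Applying $z^{-i\mu}$ with $i$ a large integer, we get $\fk\supset\hfu^\theta_{\ge0}$ as well. Both gauge changes preserve $Q+\fs+\hfu^\theta$, so $g\cdot C$ still meets this set. The assertion follows.

\emph{Step 3.} Consider the operator $D=\tau+\ad(Q+R')$ on $\fu(\bF)$. On each root line of the maximal torus $Z_M(S)$, it has the form $\tau+q+\rho$, where $q$ has only negative exponents and $\rho\in k'$. This operator is bijective unless $q=\rho=0$, in which case the constants are a complement to its image. Averaging over the Galois group, we obtain
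\[
\hfu^\theta=D\hfu^\theta+\hfu^\theta_{\ge0},
\]
compatibly with the weights of $\mu$. If $Y\in\hfu^\theta$ has weight $i$, gauge change by $\exp Y$ subtracts $DY$ from the weight $i$ component of any element of $Q+R'+\hfu^\theta$, and preserves the components of lower weight. By induction on $i$, the element $Q+R$ is $\hat U^\theta$-equivalent to an element of $Q+R'+v+\hfu^\theta_{\ge0}$. Hence $\n$ has a matrix in $C$.

The statement about strata follows, since $\hfg_{x,0}\subset\hfg_{x,-r+}$ for $r>0$.
\end{proof}

In the remaining proofs, $Q$ again has coefficients in $\ft$, and $\dot w\in N_G(T)$ lifts $w$. We represent a stratum by a triple $(\theta,r,a+e)$ as in Section~\ref{twisted}, with $a+e$ a Jordan decomposition. By Theorem~\ref{main} and Proposition~\ref{ssstep}, a stratum that occurs is compatible. Given a compatible stratum, we may conjugate the triple so that $a=Q_{-r}$. Put $L=Z_G(a)$ and $Q_1=Q-az^{-r}$. Since $\theta a=\e(-r)a=wa$, we have $\Ad(\dot w)\in\theta\circ\Ad(L)$, and so $Q_1$ is $\theta$-rational in $\fl$. The same two results show that
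\begin{equation}\label{criterion}
\text{the stratum occurs}\iff Q_1\in\cP_L(\theta,r,e).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{range}]
If $r>\lceil s\rceil$, every nonfundamental stratum of depth $r$ occurs, by \eqref{criterion} and Corollary~\ref{stable}. If $r\le\lceil s\rceil$, the stratum $(0,r,0)$ does not occur, because its coset is $z^{1-\lceil r\rceil}\fg(\fo)$ and $\lceil r\rceil-1<s$. This proves (1).

Now let $r=s$, so that $L$ has root system $\Phi'$. Decompose $\fl$ into its center and the minimal $\theta$-stable ideals of $[\fl,\fl]$. The condition in \eqref{criterion} can be checked on each summand, and it is automatic on the center. Any other summand is the sum of $m$ simple ideals $\fh,\theta\fh,\dots,\theta^{m-1}\fh$, where $m=m_\alpha$ for its roots $\alpha$. Projection to $\fh$ identifies its twisted loop algebra with
\[
\{X\in\fh(\bF)\mid\sigma^mX=\theta^mX\}.
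\]
This is the twisted loop algebra of $(\fh,\theta^m)$ in the variable $z^{1/m}$, for which depths and degrees are multiplied by $m$. A $\theta$-rational class in the summand is determined by its $\fh$-component. Condition \eqref{gap} is now the hypothesis of Corollary~\ref{stable} for each $\fh$. This proves sufficiency.

For necessity, consider the elements of $\dot wL$ that preserve a given pinning of $[\fl,\fl]$. They form a coset of the center of $L$ in a finite extension of that center, so one of them, say $\theta$, has finite order. Then $(\theta,s,a)$ represents a compatible stratum. Suppose that it occurs. We claim that in each summand, either $\theta^m$ is trivial, or $\theta^m$ has order $2$ and $ms\in\frac12+\Z$. Granting this, the exponents greater than $-s$ in that summand are at least $-(\lceil ms\rceil-1)/m$. So \eqref{criterion} with $e=0$ gives \eqref{gap}.

To prove the claim, recall that a pinned inner automorphism is trivial. If $s\in\Z$, then $\dot w\in L$, so $\theta$ is inner on $\fl$. In type $A$, the ideals $\fh$ correspond to eigenspaces of $a$, and an element preserving such an eigenspace acts on $\fh$ by an inner automorphism. In types $B$ and $C$, the kernel of $a$ contributes an ideal without outer automorphisms, and the other ideals correspond to pairs $\pm c$ of nonzero eigenvalues. The action of $\theta^m$ on such an ideal is outer only if it exchanges the two eigenspaces, and then $\e(ms)=-1$.
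\end{proof}

\begin{proof}[Proof of Theorem~\ref{levels}]
By \eqref{criterion}, we must decide whether a given type lies in $\cP_L(\theta,r,e)$. Propositions~\ref{nilstep} and~\ref{ssstep} reduce this to the same question for the successors. Only those $b\in\Omega_t$ whose semisimple part is conjugate to the coefficient of $z^{-t}$ in the given type can contribute, and they form finitely many $H_t$-orbits. As there is no infinite chain of successors, the resulting tree is finite.

Now let $r>\deg(Q-Q')$. The same strata of depth $r$ are compatible with the two bundles. For such a stratum, $Q-az^{-r}$ and $Q'-az^{-r}$ are similar for $(L,\theta)$, with $\eta=\Ad(\dot w)$. We conclude by \eqref{criterion} and Proposition~\ref{similar}.
\end{proof}

\begin{rmk}
Apply Proposition~\ref{cone} with $\Omega$ the set of regular elements of $\fg_0$. By Theorem~\ref{main}, for every positive integer $r\ge s$ and every $x$, some stratum $(x,r,\beta)$ occurs with $z^r\beta$ regular in $\hfg_x(0)$. For $r>s$, this gives regular nilpotent leading terms as in~\cite{FZ,HHSZ}. If $s$ is a positive integer, it gives a fundamental stratum at every point of the building.
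\end{rmk}

\section{Examples}

In these examples, $G=\GL_n$ and the $E_{ij}$ are the matrix units.

\begin{exam}
Let $n=2$, $g=1+zE_{21}$ and $A=\Ad(g)(z^{-3}E_{12})$. Then $A$ is nilpotent, so its polar class is $0$. However, $g^{-1}\cdot A=z^{-3}E_{12}+zE_{21}$, so the connection with matrix $A$ has irregular type $\diag(z^{-1},-z^{-1})$. An element of $A+\fg(\fo)$ with this polar class, as promised by Theorem~\ref{main}, is $A+zE_{21}$.
\end{exam}

\begin{exam}
Let $n=2$ and $A=z^{-1}(1+E_{12})+E_{21}$. The entries of $Q$ are $z^{-1}\pm z^{-1/2}$, so \eqref{gap} fails. Let $\beta$ be the scalar matrix $z^{-1}$. The fundamental stratum $(x,1,\beta)$ occurs whenever $0<x_1-x_2<1$. Its associate $(0,1,\beta)$ does not occur, since every element of $\beta+\fg(\fo)$ has polar class $[\beta]$. Thus the converse of~\cite[Theorem 2.15]{BS} is false.
\end{exam}

\begin{exam}\label{nonmonotone}
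Let $n=3$, $x=(\frac13,0,-\frac13)$ and $r=\frac23$. A matrix $X$ lies in the coset of $(x,r,E_{31})$ when $X_{31}\in1+z\fo$, $X_{13}\in z^{-1}\fo$, and all other entries are integral. If $X_{13}$ has a pole, the characteristic polynomial shows that the eigenvalues have degrees $\frac12,\frac12,0$. Otherwise they are integral. So this stratum occurs for the slopes $(0,0,0)$ and $(\frac12,\frac12,0)$, but not for the intermediate slopes $(\frac13,\frac13,\frac13)$. The more degenerate stratum $(x,r,0)$ does occur for $(\frac13,\frac13,\frac13)$, and it does not occur for $(\frac12,\frac12,0)$.
\end{exam}

\begin{exam}
Let $n=5$, $x=(0,0,0,0,\frac12)$ and $r=\frac12$. Then $\rho=(\frac12,\frac12,0,0,0)$. By Theorem~\ref{gln}, a fundamental stratum occurs at $x$ for these slopes, but not for the slopes $(\frac12,\frac12,\frac13,\frac13,\frac13)$. This is so even if the two irregular types have the same leading term.
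\end{exam}

\appendix

\section{The case of flat vector bundles}

\subsection{Characteristic polynomials in a Moy-Prasad lattice}

Let $G=\GL_n$, fix $x$ and $r$, and put $P_i=\rho_1+\dots+\rho_i$. Let $\mathcal F$ be the set of polynomials $\lambda^n+a_1\lambda^{n-1}+\dots+a_n$ over $F$ with $\val a_i\ge-P_i$ for all $i$.

\begin{prop}\label{charpoly}
The characteristic polynomials of the elements of $\hfg_{x,-r}$ are exactly the elements of $\mathcal F$.
\end{prop}

\begin{proof}
By transposition, we may use $\Lambda=\hfg_{-x,-r}$ instead. Attach the vector $z^{-m}e_i$ to $x_i+m$, and number these vectors $v_p$ compatibly with the $\xi_p$, so that $v_{p+n}=z^{-1}v_p$. Then $\Lambda$ consists of the endomorphisms sending each $v_p$ into the closed span of the $v_q$ with $q\le\phi(p)$. Replacing $\phi$ by the identity defines an Iwahori subalgebra $\fiw$. Since $\phi$ is nondecreasing, $\Lambda$ is an $\fiw$-bimodule.

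Let $J\subset\Z$ be the preimage of the first chosen cycle. Write $F^n=V_1\oplus V_2$, where $V_1$ and $V_2$ are spanned by the $v_p$ with $p\in J$ and $p\notin J$ respectively. The map $\phi$ is an increasing bijection of $J$, so it shifts $J$ by $d_1$ places. As it is transitive modulo $n$, we have $\gcd(d_1,n_1)=1$. Let $\varpi_1\in\End V_1$ be the shift by one place downward, so that $\varpi_1^{n_1}=z$. Then
\begin{equation}\label{shift}
\Lambda\cap\Hom(V_1,V_i)=\bigl(\fiw\cap\Hom(V_1,V_i)\bigr)\varpi_1^{-d_1}\qquad(i=1,2).
\end{equation}
In particular, the eigenvalues of elements of $\Lambda\cap\End V_1$ have valuation at least $-d_1/n_1$. The lattice $\Lambda\cap\End V_2$ is the one attached to the remaining coordinates of $x$.

By induction on $n$, every $Y\in\Lambda$ that preserves $V_1$ has characteristic polynomial in $\mathcal F$. Consider the map $(u,Y)\mapsto\Ad(1+u)Y\in\Lambda$, where $u\in\fiw\cap\Hom(V_1,V_2)$. By \eqref{shift}, its differential at $(0,\varpi_1^{-d_1}\oplus0)$ is surjective. So it is dominant modulo $z^N\Lambda$ for every $N$. Having characteristic polynomial in $\mathcal F$ is a closed condition on $\Lambda/z^N\Lambda$ for large $N$, so it holds on all of $\Lambda$.

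For the converse, call $f\in\mathcal F$ nondegenerate if its roots have valuations $-\rho_1,\dots,-\rho_n$ and pairwise distinct leading terms. This is a nonempty open condition on the finitely many coefficients lying on the Newton polygon. A root of valuation $-d_i/n_i$ of such an $f$ is fixed by $\sigma^{n_i}$, since its leading term is, and it has exactly $n_i$ conjugates. Hence $f$ is the characteristic polynomial of an element of $\bigoplus_i\varpi_i^{-d_i}k[\![\varpi_i]\!]\subset\Lambda$, where the sum is over the chosen cycles. As $f$ is separable, its companion matrix is conjugate into $\Lambda$.

Let $f_0\in\mathcal F$ be arbitrary and let $f_1$ be nondegenerate. Let $\gamma_t$ be the companion matrix of $(1-t)f_0+tf_1$. This polynomial is nondegenerate over the algebraic closure of $k(t)$. So the closed subset
\[
\{(t,g\fiw^\times)\mid g^{-1}\gamma_tg\in\Lambda\}\subset\mathbb A^1\times\hG/\fiw^\times
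\]
has a point over the generic point of $\mathbb A^1$. This point lies in $\mathbb A^1\times Y$ for some projective subvariety $Y$ of the affine flag variety. By properness, the subset has a point over $t=0$, so $\gamma_0$ is conjugate into $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gln}(1)]
The sequence $0,P_1,\dots,P_n$ is concave and nondecreasing. By the theory of Newton polygons, a monic polynomial lies in $\mathcal F$ if and only if, for each $i$, the sum of the $i$ largest pole orders of its roots is at most $P_i$. The characteristic polynomial of $Q$ has coefficients in $F$. So by Proposition~\ref{charpoly}, the stated inequalities hold if and only if $\hfg_{x,-r}$ contains an element of polar class $[Q]$. Now apply Theorem~\ref{main}.
\end{proof}

\subsection{Nonfundamental strata}

We use the following case of~\cite[Theorem 1.1]{He}. Let $I\subset\GL_n(F)$ be an Iwahori subgroup. Whether a regular semisimple element of $\GL_n(F)$ is conjugate into a given double coset of $I$ depends only on the valuations of its eigenvalues.

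\begin{proof}[Proof of Theorem~\ref{gln}(2)]
Choose a homogeneous Jordan basis. We may then assume that $\beta=\sum_{i\in J}E_{i+1,i}$ for some $J\subset\{1,\dots,n-1\}$, and that $(x,r)$ lies in the space
\[
\mathcal E=\{(x',r')\mid x'_i-x'_{i+1}=r'\text{ for all }i\in J\}.
\]
Complete $\beta$ to the standard triple $(\beta,h,f)$, and let $\fv$ be the centralizer of $f$. By Lemma~\ref{slice}, for rational $(x',r')\in\mathcal E$ with $r'>0$, the polar classes in the coset of $(x',r',\beta)$ are those in
\[
\beta+\bigl(\fv(F)\cap\hfg_{x',-r'+}\bigr).
\]
The space $\fv(F)$ has a topological basis of monomials that are homogeneous for all these $x'$. A monomial belongs to $\hfg_{x',-r'+}$ when its degree plus $r'$ is positive. These sums form a locally finite family of affine functions on $\mathcal E$, and they decrease strictly along $(x+ch/2,r-c)$ as $c$ grows. For small $c>0$, none of them vanishes and the same ones are positive as for $c=0$. We may therefore replace $(x,r)$ by a generic rational point of $\mathcal E$.

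The parahoric subgroup $I$ at $x$ is then an Iwahori subgroup, and $\hfg_x(-r)$ is spanned by the $E_{i+1,i}$ with $i\in J$. Hence $\Sigma=\Ad(T)\beta+\hfg_{x,-r+}$ is stable under left and right multiplication by $I$.

Suppose that $X\in\Sigma$ has polar class $[Q]$, and let $[Q']$ be the irregular class of another flat vector bundle with the same slopes. By continuity of roots, we may assume that $X$ is invertible and regular semisimple. In its characteristic polynomial, replace the factor whose roots have poles by a separable polynomial over $F$ close to the one whose roots are the nonzero entries of $Q'$. The resulting companion matrix is regular semisimple, has polar class $[Q']$, and has the same eigenvalue valuations as $X$. By He's theorem, it is conjugate into $\Sigma$. Theorem~\ref{main} completes the proof.
\end{proof}

\end{document}
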